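\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lema}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{propo}[theo]{Proposition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cA}{\mathcal{A}}

\begin{document}
\title{A short proof of some spectral characterizations\\ of distance-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abiad, Van Dam, and Fiol gave four spectral characterizations of distance-regularity in terms of the girth, the odd-girth, and the preintersection numbers. We give a short, self-contained proof of all four, and of the odd-girth theorem on which one of them depends. A dimension count shows that a connected graph with $d+1$ distinct eigenvalues is distance-regular as soon as some nonzero matrix in its adjacency algebra vanishes on all pairs of vertices at distance less than $d$. In each case we write down such a matrix. For the odd-girth theorem it is $\mu(-A)$, where $\mu$ is the minimal polynomial of the adjacency matrix $A$.
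\end{abstract}

{\small\noindent{\em Mathematics Subject Classifications:} 05E30, 05C50.}

\section{Introduction}

The spectrum of a graph does not always reveal whether the graph is distance-regular. The classical positive results assume that the graph is cospectral with a distance-regular graph having suitable parameters; see Van Dam and Haemers \cite{vdh02} and the survey by Van Dam, Koolen, and Tanaka \cite{vdkt16}. Abiad, Van Dam, and Fiol \cite{adf16} replaced this assumption by conditions on the graph itself and on its preintersection numbers $\alpha_i$ and $\gamma_i$, which are computed from the spectrum (see Section \ref{sec:pol}).

Their main results are Theorems 4.1, 4.4, 4.9, and 4.12 of \cite{adf16}, which we collect below in that order. A {\em generalized Odd graph} is a distance-regular graph whose shortest odd cycle has length $2D+1$, where $D$ is the diameter.

\begin{theo}[\cite{adf16}]\label{main}
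Let $G$ be a connected graph with girth $g$ and distinct eigenvalues $\lambda_0>\cdots>\lambda_d$, where $d\ge1$. Put $\sigma=-(\lambda_1+\cdots+\lambda_d)$.
\begin{itemize}
\item[$(i)$] Let $G$ be non-bipartite. If $\alpha_0,\ldots,\alpha_{d-1}\ge0$, then $\gamma_d\ge\sigma$, and equality holds exactly when $G$ is a generalized Odd graph. Also, if the odd-girth is at least $2d-1$ and $\gamma_d=\sigma$, then $G$ is a generalized Odd graph.
\item[$(ii)$] Let $G$ be regular. If $g\ge2d-1$, or if $G$ is bipartite and $g\ge2d-2$, then $G$ is distance-regular.
\item[$(iii)$] If $d\ge2$ and $\gamma_1=\cdots=\gamma_{d-1}=1$, or if $G$ is bipartite, $d\ge3$, and $\gamma_1=\cdots=\gamma_{d-2}=1$, then $G$ is distance-regular.
\item[$(iv)$] Let $G$ be regular with $g\ge2d-2$. Then $\gamma_d\ge\sigma$, and equality holds exactly when $G$ is a bipartite distance-regular graph or a generalized Odd graph.
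\end{itemize}
\end{theo}

In \cite{adf16}, part $(i)$ is deduced from the odd-girth theorem, which is due to Van Dam and Haemers \cite{vdh11} for regular graphs and to Lee and Weng \cite{lw12} in general. The shortest earlier proof of that theorem known to us is by Van Dam and Fiol \cite{vdf12}. It excludes opposite eigenvalues, obtains regularity from a Vandermonde system for the local multiplicities, shows that the last predistance polynomial yields the distance-$d$ matrix, and then applies a characterization of Fiol, Garriga, and Yebra \cite{fgy96}. Parts $(ii)$--$(iv)$ rest on results about partially distance-regular graphs by Dalf\'o, Van Dam, Fiol, Garriga, and Gorissen \cite{ddfgg11}. For $(iii)$ and $(iv)$, these are combined with formulas for the first and second moments of the local intersection numbers, an inequality of spectral excess type, and a count of walks of length $d$.

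Here we obtain all four parts from one criterion, Proposition \ref{criterion}, which assumes no regularity and is proved by counting dimensions. Part $(ii)$ already had a short proof, so the gain lies in the other three:
\begin{itemize}
\item The odd-girth theorem follows by applying the criterion to $\mu(-A)$. This needs no orthogonal polynomials, no local multiplicities, and no separate proof of regularity.
\item Part $(iii)$ needs only one more identity, Lemma \ref{step}.
\item Parts $(i)$ and $(iv)$ come from the same statement, Proposition \ref{bound}. The moment formulas and the count of walks are no longer needed.
\end{itemize}

Several ingredients have precedents. The criterion is a variant of the characterization in \cite{fgy96}, which is usually proved by backward induction on the recurrence of the predistance polynomials \cite{vd08,fgg10}. Distance matrices weighted by the Perron vector are used in \cite{lw12}, and Fiol \cite{f13} also reads off regularity from their diagonal. The parity of short walks is exploited in \cite{vdh11,vdf12}, and the even and odd parts of the Hoffman polynomial are used for bipartite graphs in \cite{ddfgg11}. Lemma \ref{step} starts from the same scalar product as \cite[Proposition 4.6]{adf16}, in the spirit of the projection method of \cite{fgg10}. We have not seen elsewhere the dimension count, the use of $\mu(-A)$, or the present route to $(iv)$.

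Section \ref{sec:prelim} fixes the notation and lists the textbook facts that we use. Section \ref{sec:pol} defines the preintersection numbers and derives their basic properties. Theorem \ref{main} is proved in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

Let $G$ be a finite, simple, connected graph on $n\ge2$ vertices, with diameter $D$, adjacency matrix $A$, and distinct eigenvalues $\lambda_0>\cdots>\lambda_d$. Its girth and odd-girth are the lengths of a shortest cycle and a shortest odd cycle, and are infinite if there is no such cycle. The distance matrix $A_i$ has $(u,v)$-entry $1$ if $\dist(u,v)=i$, and $0$ otherwise. We say that a matrix {\em vanishes at distance $i$} if its $(u,v)$-entry is $0$ whenever $\dist(u,v)=i$.

The graph is {\em distance-regular} if, for each $i$, the number of neighbors of $u$ at distance $i$ from $v$ depends only on $\dist(u,v)$. In other words, each $AA_i$ is a linear combination of distance matrices.

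We use the following textbook facts \cite{bcn89,bh12}. The eigenvalue $\lambda_0$ is simple and has a positive eigenvector $\nu$, which we scale so that $\nu^\top\nu=n$. The graph is bipartite if and only if $-\lambda_0$ is an eigenvalue, and regular if and only if its average degree is $\lambda_0$. A distance-regular graph has $D=d$.

Let $\cA_i$ be the span of $I,A,\ldots,A^i$. Its members vanish at all distances greater than $i$. The minimal polynomial $\mu(x)=\prod_{i=0}^d(x-\lambda_i)$ has degree $d+1$, so $I,A,\ldots,A^d$ is a basis of the algebra $\cA=\cA_d$ of all polynomials in $A$. This algebra contains the positive matrix
\[
W=\nu\nu^\top=H(A),\qquad\text{where}\quad H(x)=n\prod_{i=1}^d\frac{x-\lambda_i}{\lambda_0-\lambda_i}
\]
is the Hoffman polynomial. In particular $D\le d$. If $G$ is regular, then $W$ is the all-ones matrix $J$. On symmetric matrices we use the scalar product
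\[
\langle M,N\rangle=\frac1n\tr(MN)=\frac1n\sum_{u,v}M_{uv}N_{uv}.
\]

\begin{lema}\label{parity}
Let $G$ have odd-girth at least $2d+1$, and let $f$ be a polynomial of degree at most $d+1$. If $\dist(u,v)=j<d$, then $f(-A)_{uv}=(-1)^jf(A)_{uv}$.
\end{lema}

\begin{proof}
A walk of length $\ell\le d+1$ from $u$ to $v$, followed by a shortest path back, is a closed walk of length $\ell+j\le2d$. This length is even, since an odd closed walk contains an odd cycle. So $(A^\ell)_{uv}=0$ unless $\ell\equiv j\pmod 2$.
\end{proof}

\section{Predistance polynomials and preintersection numbers}\label{sec:pol}

The {\em predistance polynomials} $p_0,\ldots,p_d$ of Fiol and Garriga \cite{fg97} are defined by three requirements: $\deg p_i=i$, the matrices $P_i=p_i(A)$ are pairwise orthogonal, and $\|P_i\|^2=p_i(\lambda_0)$. As usual for orthogonal polynomials, their zeros lie strictly between $\lambda_d$ and $\lambda_0$, so this normalization is possible and gives positive leading coefficients (see \cite{cffg09}). We have $p_0=1$ and put $p_{-1}=0$. The {\em preintersection numbers} are the coefficients in the three-term recurrence
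\begin{equation}\label{rec}
xp_i=\beta_{i-1}p_{i-1}+\alpha_ip_i+\gamma_{i+1}p_{i+1},
\end{equation}
which we need only for $0\le i<d$. Comparing leading coefficients gives $\gamma_1,\ldots,\gamma_d>0$.

The next lemma is essentially known (see \cite{adf16,cffg09,vdh11}). We prove it to keep the argument self-contained.

\begin{lema}\label{basic}
The following statements hold.
\begin{itemize}
\item[$(i)$] $\langle W,P_i\rangle=\|P_i\|^2$ for $0\le i\le d$.
\item[$(ii)$] $\gamma_d-\sigma=\alpha_0+\cdots+\alpha_{d-1}$.
\item[$(iii)$] For $0\le m\le d$, the odd-girth is at least $2m+1$ if and only if $\alpha_i=0$ for all $i<m$. If this holds and $m<d$, then $\alpha_m\ge0$.
\item[$(iv)$] $\gamma_1=1$ if and only if $G$ is regular.
\end{itemize}
\end{lema}

\begin{proof}
$(i)$ We have $\langle W,P_i\rangle=\frac1n\nu^\top P_i\nu=p_i(\lambda_0)$.

$(ii)$ By $(i)$, all coordinates of $W$ in the orthogonal basis $P_0,\ldots,P_d$ are $1$, so $H=p_0+\cdots+p_d$. Induction on \eqref{rec} gives $\gamma_1\cdots\gamma_i\,p_i=x^i-(\alpha_0+\cdots+\alpha_{i-1})x^{i-1}+\cdots$. Hence
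\[
\gamma_1\cdots\gamma_d\,H=x^d-(\alpha_0+\cdots+\alpha_{d-1}-\gamma_d)x^{d-1}+\cdots.
\]
Now use that the zeros of $H$ add up to $-\sigma$.

$(iii)$ Suppose that $m<d$ and $\alpha_i=0$ for all $i<m$. Repeated use of \eqref{rec} gives $A^m=t_mP_m+t_{m-2}P_{m-2}+\cdots$ with $t_m\ne0$. These indices all have the same parity, so by \eqref{rec} and orthogonality,
\[
\frac1n\tr A^{2m+1}=\langle AA^m,A^m\rangle=\sum_it_i^2\alpha_i\|P_i\|^2=t_m^2\|P_m\|^2\alpha_m.
\]
Thus $\alpha_m\ge0$, with equality exactly when there is no closed walk of length $2m+1$. The claim follows by induction on $m$.

$(iv)$ By $(iii)$, $\alpha_0=0$, so $p_1=x/\gamma_1$. The normalization of $p_1$ now reads $\gamma_1=\|A\|^2/\lambda_0$, and $\|A\|^2$ is the average degree.
\end{proof}

\section{Short proofs of the characterizations}\label{sec:proof}

Distance-regularity will be verified only once, in the following criterion.

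\begin{propo}\label{criterion}
If some nonzero $M\in\cA$ vanishes at all distances less than $d$, then $G$ is distance-regular with diameter $d$.
\end{propo}

\begin{proof}
Since $M\ne0$, we have $D=d$. The matrix $M$ is orthogonal to $I,A,\ldots,A^{d-1}$, and hence not to $A^d$. For $1\le j\le d$, put $M_j=A^{d-j}M$. By the triangle inequality, $M_j$ vanishes at all distances less than $j$. It does not vanish at distance $j$, because $\langle M_j,A^j\rangle=\langle M,A^d\rangle\ne0$. So $M_1,\ldots,M_d$ are linearly independent.

For $0\le i\le d$, consider the $d+1$ matrices
\[
I,\,A,\ldots,A^i\qquad\text{and}\qquad M_{i+1},\ldots,M_d.
\]
The first group vanishes at all distances greater than $i$, and the second at all distances up to $i$. Together they are therefore independent, and form a basis of $\cA$. Expanding $W$ in this basis and keeping the terms from the first group, we find that
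\[
W\circ(A_0+\cdots+A_i)\in\cA_i,
\]
where $\circ$ is the entrywise product. For $i=0$ this says that $W=\nu\nu^\top$ has constant diagonal, so $W=J$. It follows that $A_0,\ldots,A_d$ all lie in $\cA$. Being nonzero with disjoint supports, they form a basis of $\cA$, and so each $AA_i$ is a linear combination of them.
\end{proof}

\subsection{The odd-girth theorem from the minimal polynomial}

\begin{theo}[Odd-girth theorem \cite{vdh11,lw12}]\label{odd}
If $G$ is non-bipartite and has odd-girth at least $2d+1$, then $G$ is a generalized Odd graph.
\end{theo}

\begin{proof}
Let $M=\mu(-A)$. As $-\lambda_0$ is not an eigenvalue, $M\nu=\mu(-\lambda_0)\nu\ne0$. If $\dist(u,v)<d$, then $M_{uv}=\pm\mu(A)_{uv}=0$ by Lemma \ref{parity}. So $G$ is distance-regular with diameter $d$, by Proposition \ref{criterion}. Since $G$ is not bipartite, some edge joins two vertices equidistant from a given vertex, and so the odd-girth is exactly $2d+1$.
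\end{proof}

For example, the Petersen graph has $\mu(x)=x^3-2x^2-5x+6$, and
\[
\mu(-A)=\mu(-A)+\mu(A)=-4(A^2-3I)=-4A_2.
\]

Theorem \ref{main}$(i)$ is the non-bipartite case of the next result.

\begin{propo}\label{bound}
Suppose that $\alpha_0,\ldots,\alpha_{d-1}\ge0$, or that $G$ has odd-girth at least $2d-1$. Then $\gamma_d\ge\sigma$, and equality holds exactly when $G$ is bipartite or a generalized Odd graph.
\end{propo}

\begin{proof}
The second hypothesis implies the first, by Lemma \ref{basic}$(iii)$ with $m=d-1$. So Lemma \ref{basic}$(ii)$ gives $\gamma_d\ge\sigma$, with equality exactly when $\alpha_0=\cdots=\alpha_{d-1}=0$, that is, when the odd-girth is at least $2d+1$. Bipartite graphs have this property, and so do generalized Odd graphs, since they have $D=d$. By Theorem \ref{odd}, no other graph has it.
\end{proof}

\subsection{Distance-regularity from the girth}

The criterion also gives the following result of \cite{ddfgg11}.

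\begin{coro}\label{finish}
Let $G$ be regular, and suppose that $A_i\in\cA_i$ for $0\le i\le m$. If $m=d-1$, or if $G$ is bipartite and $m=d-2$, then $G$ is distance-regular.
\end{coro}

\begin{proof}
The matrix $J-A_0-\cdots-A_m$ vanishes at all distances up to $m$. Since $J=H(A)$, it equals $f(A)$ for a polynomial $f$ of degree exactly $d$. If $m=d-1$, take $M=f(A)$. In the bipartite case, take $M=f(A)+(-1)^df(-A)$. By Lemma \ref{parity}, its entries at distance $j<d$ are $(1+(-1)^{d+j})f(A)_{uv}$. Here the first factor is zero for $j=d-1$, and the second for $j\le d-2$. In both cases $M$ is given by a polynomial of degree exactly $d$, so $M\ne0$ and Proposition \ref{criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}$(ii)$]
Let $k$ be the valency. Put $m=d-1$ in the first case and $m=d-2$ in the second, so that $g\ge2m+1$. If $1\le\dist(u,v)=j\le m$, then $u$ has exactly one neighbor at distance $j-1$ from $v$ and, when $j<m$, none at distance $j$. Otherwise there would be a cycle of length at most $2m$. Hence, for $1\le i<m$,
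\[
A_{i+1}=AA_i-bA_{i-1},
\]
where $b=k$ if $i=1$ and $b=k-1$ if $i>1$. So $A_i\in\cA_i$ for $i\le m$, and Corollary \ref{finish} applies.
\end{proof}

\subsection{Distance-regularity from the preintersection numbers}

For vertices $u,v$ at distance $m\ge1$, let $c_m(u,v)$ be the number of neighbors of $v$ at distance $m-1$ from $u$. Clearly $c_m(u,v)\ge1$.

\begin{lema}\label{step}
Let $G$ be regular, let $1\le m\le d$, and suppose that $P_i=A_i$ for all $i<m$. Then
\begin{equation}\label{defect}
\|A_m-P_m\|^2=\frac1n\sum_{\dist(u,v)=m}\left(1-\frac{c_m(u,v)}{\gamma_m}\right),
\end{equation}
where the sum is over ordered pairs.
\end{lema}

\begin{proof}
The matrix $P_m$ is orthogonal to $A_i$ for $i<m$, because $A_i=P_i$, and for $i>m$, because their supports are disjoint. So $\langle A_m,P_m\rangle=\langle J,P_m\rangle=\|P_m\|^2$ by Lemma \ref{basic}$(i)$, and hence $\|A_m-P_m\|^2=\langle A_m,A_m-P_m\rangle$. Finally, if $\dist(u,v)=m$, then \eqref{rec} gives $\gamma_m(P_m)_{uv}=(A_{m-1}A)_{uv}=c_m(u,v)$.
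\end{proof}

\begin{proof}[Proof of Theorem \ref{main}$(iii)$]
In both cases $\gamma_1=1$, so $G$ is regular by Lemma \ref{basic}$(iv)$. When $\gamma_m=1$, no term on the right of \eqref{defect} is positive, which forces $P_m=A_m$. Starting from $P_0=A_0$, induction therefore gives $A_i=P_i\in\cA_i$ for $i\le d-1$ in the first case, and for $i\le d-2$ in the second. Now apply Corollary \ref{finish}.
\end{proof}

This induction uses only that the sum in \eqref{defect} is not positive. For a regular graph, each hypothesis $\gamma_m=1$ with $m\ge2$ may therefore be replaced by the condition that the average of the numbers $c_m(u,v)$ is at least $\gamma_m$. This proves the quasi-spectral characterization \cite[Proposition 4.8]{adf16} as well.

\subsection{Graphs with girth at least $2d-2$}

\begin{proof}[Proof of Theorem \ref{main}$(iv)$]
Since $g\ge2d-2$, the odd-girth is at least $2d-1$. By Proposition \ref{bound}, $\gamma_d\ge\sigma$, with equality exactly when $G$ is bipartite or a generalized Odd graph. If $G$ is bipartite, then it is distance-regular by part $(ii)$.
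\end{proof}

\end{document}
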